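\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\M}{\mathfrak M}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\LGr}{LGr}
\DeclareMathOperator{\IGr}{IGr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
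\newtheorem{cor}[subsection]{Corollary}
\newtheorem{example}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Equations and syzygies of polarised \\ K3 surfaces and Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the multiplicity and all total Betti numbers of the graded ring of a K3 surface with Du Val singularities, polarised by an arbitrary ample Weil divisor. In every codimension they are those of an elliptic normal curve, up to an explicit correction coming from one canonical curve. The formula for the Betti numbers extends to terminal Fano threefolds with a Du Val anticanonical section. By the same method, we prove that weighted flag varieties of coindex at least three yield no Fano threefolds with canonical singularities other than ordinary linear sections, and we obtain the analogous result for Calabi--Yau varieties of any dimension.
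\end{abstract}

\section{Introduction}

This article addresses two questions about varieties in weighted projective space. The first is how many equations and syzygies a K3 surface or a Fano threefold has in a given codimension. The second is when Fano and Calabi--Yau varieties can be cut out of the weighted flag varieties of Grojnowski and Corti--Reid \cite{CR}.

Let $D$ be an ample Weil divisor on a projective variety $X$. Minimal generators of the ring
\[
R(X,D)=\bigoplus_{k\ge0}H^0(X,kD),
\]
of weights $w_0\le w_1\le\cdots$, embed $X$ in $\PP[w_0,w_1,\dots]$ with some codimension~$c$. Suppose that $X$ is a K3 surface with Du Val singularities and $c\ge2$. We prove in Theorem~\ref{thm:K3} that, unless the first nonempty linear system $|w_0D|$ is birational, the Betti numbers of the ring are
\begin{equation}\label{eq:delta}
\delta_i(c)=\frac{i(c-i)}{c+1}\binom{c+2}{i+1},\qquad 0<i<c.
\end{equation}
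Thus there are $5,9,14,20,\dots$ equations in codimension $3,4,5,6,\dots$. In the birational case we give a closed formula in terms of the Betti numbers of a canonical curve. In particular, the number of equations is always $\delta_1(c)$ or $\delta_1(c)-(g-3)$, where $g=\dim|w_0D|$, and Petri's theorem decides which. No generality or quasi-smoothness is assumed. Theorem~\ref{thm:elephant} transfers this to terminal Fano threefolds with a Du Val member of $|-K_X|$. For Fano threefolds with canonical singularities we prove a weaker statement that needs no such member, Theorem~\ref{thm:Fano}. We do not determine $c$ or the degrees of the equations.

Such rings have so far been studied family by family, in the programme described in \cite{ABR}. Of the 70 known families of anticanonically polarised Fano threefolds in codimension~3, all but one are $5\times5$ Pfaffians. The several hundred families in codimension~4 constructed in \cite{BKR} have 9 equations and 16 syzygies, apart from an initial case with 7 and 12. Our results explain this pattern and continue it to all codimensions. For Cartier polarisations, the classical reference is Saint-Donat \cite{SD}.

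The second question goes back to Mukai's description of Fano threefolds of genus $7$ to $10$ as linear sections of flag varieties \cite{Mukai}. Qureshi and Szendr\H{o}i \cite{QS} found Calabi--Yau threefolds in the weighted $G_2$ variety and in weighted $\Gr(2,6)$, but no new terminal Fano threefolds. Later searches in these and other formats of high codimension, over bounded ranges of weights, had the same outcome \cite{Q1,Q2,BKZ}. Theorem~\ref{thm:flag} and Corollary~\ref{cor:flag} show that there are none for any group, representation or weights, once we leave aside projective spaces, quadrics and seven del Pezzo varieties. Likewise, Calabi--Yau $n$-folds that are not ordinary linear sections occur only in coindex at most $n$.

Our method is to cut the affine cone by general linear combinations of generators of \emph{different} weights, and to compute the duality pairing of the resulting Artinian ring as a sum of residues. For a Calabi--Yau variety only one residue survives in top degree. The model for the result is the theory of minimally elliptic surface singularities \cite{Laufer,C3f,Wahl}. Artinian reductions were used to bound multiplicities by Huneke--Watanabe \cite{HW} and to study discrepancies by Kawakita \cite{Kawakita}. Multiplicities of simple K3 singularities were estimated by Tomari \cite{Tomari}.

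Section~\ref{sec:def} fixes notation and treats the Artinian rings we need. The residue formula is proved in Section~\ref{sec:res}. It is applied to K3 surfaces in Section~\ref{sec:K3}, to Fano threefolds in Section~\ref{sec:Fano}, and to weighted flag varieties in Section~\ref{sec:flag}.

\section{Definitions and conventions}\label{sec:def}

\subsection{Algebraic geometry}
The ground field is $\CC$. Throughout, $X$ is a normal projective variety of dimension $n\ge2$ with klt singularities, and $D$ is an ample $\QQ$-Cartier Weil divisor with integer coefficients. We assume that $H^i(X,\Oh_X)=0$ for $0<i<n$ and that
\[
K_X\sim -qD\quad\text{for an integer }q\ge0.
\]
We call $(X,D)$ \emph{Calabi--Yau} if $q=0$ and \emph{Fano} if $q>0$. A polarised K3 surface is a Calabi--Yau surface in this sense; its singularities are Du Val. Every klt Fano variety is included, with $D=-K_X$.

By Kawamata--Viehweg vanishing and \cite{Watanabe}, $R=R(X,D)$ is a normal Gorenstein domain of dimension $d=n+1$, with canonical module $R(-q)$. Let $\m$ be its irrelevant ideal. We write $c=\dim\m/\m^2-d$ for the codimension and $e$ for the multiplicity of the local ring $R_\m$. Let $w_0$ be the least positive integer with $R_{w_0}\neq0$, and let
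\[
\varphi\colon X\dashrightarrow\PP^g,\qquad g=\dim R_{w_0}-1,
\]
be the map given by $|w_0D|$. Log discrepancies over $X$ are written $a_X(\Gamma)$. They are positive, and are all at least $1$ when $X$ has canonical singularities.

\subsection{Commutative algebra}
If $A=P/I$ is a minimal presentation of a local or graded algebra, with $P$ regular, its \emph{Betti polynomial} is
\[
b_A(s)=\sum_i\dim\Tor_i^P(A,\CC)\,s^i.
\]
For $c\ge1$, put $\Delta_c(s)=1+\sum_{0<i<c}\delta_i(c)s^i+s^c$, with $\delta_i(c)$ as in \eqref{eq:delta}.

Let $\Oh$ be the analytic local ring of $U=\Spec R$ at its vertex $o$. We also write $\m$ for its maximal ideal. Let $x_1,\dots,x_d$ be general $\CC$-linear combinations of a minimal set of homogeneous generators of $R$. They are usually not homogeneous. They generate a reduction of $\m$ in $\Oh$, form a regular sequence, and are independent modulo $\m^2$. Hence the \emph{Artinian reduction}
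\[
B=\Oh/(x_1,\dots,x_d)
\]
is a Gorenstein local ring of length $e$ and embedding dimension $c$, with $b_B=b_R$. Its maximal ideal is denoted by $\n$. Its \emph{socle degree} is the largest $k$ with $\n^k\ne0$.

Suppose that $\n^4=0$. Choose a linear map $\res\colon B\to\CC$ that is nonzero on the socle. We obtain a symmetric trilinear form
\[
\Phi(z_1,z_2,z_3)=\res(z_1z_2z_3)\quad\text{on }\n/\n^2.
\]
Let $W$ be the quotient of $\n/\n^2$ by the radical $\{z:\Phi(z,\cdot,\cdot)=0\}$, and put $h=\dim W$. If $\Phi\neq0$, the quotient $Q$ of $\Sym W$ by the annihilator of $\Phi$ is a graded Gorenstein algebra with Hilbert function $(1,h,h,1)$.

The next lemma is assembled from known arguments. The structure of such rings $B$ is described in \cite{ER}, and the passage to the quotient by the socle is from \cite{LA}.

\begin{lemma}\label{lem:short}
Suppose that $\n^4=0$ and $c\ge1$.
\begin{enumerate}
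\item[(i)] If $\Phi=0$, then $\n^3=0$ and $b_B=\Delta_c$. Also $e\le c+2$, with equality if $c\ge2$.
\item[(ii)] If $\Phi\ne0$, then $B$ has Hilbert function $(1,c,h,1)$, and
\begin{equation}\label{eq:short}
b_B=\Delta_c+(1+s)^{c-h}(b_Q-\Delta_h).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The case $c=1$ is clear, so let $c\ge2$. For any minimal presentation $A=P/I$ in $k$ variables, the map
\begin{equation}\label{eq:tor}
\Tor_i^P(A,\CC)\to\Tor_i^P(\CC,\CC)=\textstyle\bigwedge^i\CC^k\quad\text{is zero for }i>0.
\end{equation}
Indeed, the constant term of a Koszul cycle lies in the kernel of the injective map $\bigwedge^i\CC^k\to\bigwedge^{i-1}\CC^k\otimes\CC^k$.

Let $A$ be Artinian Gorenstein of socle degree at least $2$. Dualising \eqref{eq:tor}, the map $\Tor_i^P(\soc A,\CC)\to\Tor_i^P(A,\CC)$ is zero for $i<k$. It is an isomorphism for $i=k$. The long exact sequence gives
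\begin{equation}\label{eq:soc}
b_{A/\soc A}=b_A+s(1+s)^k-s^k(1+s).
\end{equation}
The algebra $A_k=\CC[y_1,\dots,y_k]/(y)^2$ has Betti numbers $i\binom{k+1}{i+1}$ for $i>0$. Since $\delta_i(k)=i\binom{k+1}{i+1}-\binom{k}{i-1}$, we also have
\begin{equation}\label{eq:Ak}
b_{A_k}=\Delta_k+s(1+s)^k-s^k(1+s).
\end{equation}

The ideal $\n^3$ lies in the socle of $B$. If $\Phi=0$, it is therefore zero. Then $\soc B=\n^2$ and $B/\soc B=A_c$, which proves (i).

If $\Phi\ne0$, then $\soc B=\n^3$, so an element of $\n^2$ annihilated by $\n$ lies in $\n^3$. Thus the kernel of $\Sym^2(\n/\n^2)\to\n^2/\n^3$ consists of the quadrics annihilating $\Phi$. This gives the Hilbert function, and shows that $B/\soc B$ is the fibre product $(Q/\soc Q)\times_\CC A_{c-h}$.

For any Artinian local algebra $A$ of embedding dimension $h$, consider
\[
0\to A\times_\CC A_{c-h}\to A\oplus A_{c-h}\to\CC\to0
\]
over a regular ring $P$ in $c$ variables. By \eqref{eq:tor} and the K\"unneth formula, the image of $\Tor^P(A\oplus A_{c-h},\CC)$ in $\Tor^P(\CC,\CC)$ is $\bigwedge\CC^{c-h}+\bigwedge\CC^h$, whatever $A$ is. So $b_{A\times_\CC A_{c-h}}-(1+s)^{c-h}b_A$ depends only on $c$ and $h$. Comparing $A=Q/\soc Q$ with $A=A_h$ gives
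\[
b_{B/\soc B}-b_{A_c}=(1+s)^{c-h}(b_{Q/\soc Q}-b_{A_h}).
\]
By \eqref{eq:soc} and \eqref{eq:Ak}, this is \eqref{eq:short}.
\end{proof}

\section{Residues on the affine cone}\label{sec:res}

\subsection{Divisors over the vertex}
Write $R_k=H^0(X,kD)\,t^k\subset\CC(X)[t]$. Choose a rational $n$-form $\eta$ on $X$ with divisor $-qD$. Then
\[
\omega=t^q\,\frac{dt}{t}\wedge\eta
\]
generates the canonical module of $R$. A prime divisor $F$ over $U$ has log discrepancy $a(F)=\ord_F\omega+1$, which is an integer. The order in $t$ defines one such divisor $E$. It has centre $o$, function field $\CC(X)$, and $a(E)=q$. The other invariant divisors have the following standard description; compare \cite[Section~4]{BHJ}.

\begin{lemma}\label{lem:val}
Let $F\ne E$ be a $\CC^*$-invariant prime divisor over $U$ with centre $o$. There are a prime divisor $\Gamma$ over $X$, an integer $b\ge1$ and a rational number $\sigma>0$ such that
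\[
a(F)=q\sigma+b\,a_X(\Gamma),\qquad \ord_Ff=k\sigma+b\ord_\Gamma D_f
\]
for every nonzero $f\in R_k$, where $D_f\in|kD|$ is the divisor of $f$. In particular $a(F)\ge1$.
\end{lemma}

\begin{proof}
By invariance, $v=\ord_F$ satisfies $v(\sum f_kt^k)=\min_k(v(f_k)+kv(t))$ for $f_k\in\CC(X)$. As $F\neq E$, the restriction of $v$ to $\CC(X)$ is nontrivial. It is divisorial by Abhyankar's inequality, say equal to $b\ord_\Gamma$. Thus $v$ is the monomial valuation with weights $b$ and $v(t)$ in a local equation of $\Gamma$ and $t$. It follows that
\[
a(F)=qv(t)+b(\ord_\Gamma\eta+1)=qv(t)+b\bigl(a_X(\Gamma)-q\ord_\Gamma D\bigr).
\]
Both formulas now hold with $\sigma=v(t)-b\ord_\Gamma D$. A general section $f$ of a very ample multiple $kD$ has $k\sigma=v(f)>0$.
\end{proof}

\subsection{The residue formula}\label{sec:trace}
Call the components of the exceptional fibre of the normalised blow-up of $\m$ the \emph{Rees divisors}. They are $\CC^*$-invariant. The functions $x_i$ define a finite map of germs $(U,o)\to(\CC^d,0)$, and $\Oh$ is free of rank $e$ over $\Oh_0=\CC\{x_1,\dots,x_d\}$. Since $(x)$ is a reduction of $\m$, the normalised blow-up of $\m$ is finite over the blow-up of $0\in\CC^d$. So the Rees divisors are exactly the divisors lying over the exceptional divisor $H\cong\PP^n$ of the latter. The ramification index of $F$ is $e_F=\ord_F\m=\ord_Fx_i$.

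The trace of differential forms defines $\tau\colon\Oh\to\Oh_0$ by
\[
\Tr(z\omega)=\tau(z)\,dx_1\wedge\dots\wedge dx_d .
\]
By duality for finite maps, $(y,z)\mapsto\tau(yz)$ is a perfect pairing over $\Oh_0$. Hence
\[
\res(z)=\tau(z)(0)
\]
is a linear form on $B$ that is nonzero on the socle.

For $z\in\m$, let $\bar z\in R_{w_0}$ be its component of degree $w_0$. The $\bar x_i$ are general elements of $R_{w_0}$. Put
\[
p=(\bar x_1:\dots:\bar x_d)\colon X\dashrightarrow H,\qquad
\Omega=d\log\frac{x_2}{x_1}\wedge\dots\wedge d\log\frac{x_d}{x_1}.
\]

\begin{theorem}\label{thm:res}
If $(X,D)$ is Fano, then $\n^d=0$. If it is Calabi--Yau, then $\n^{d+1}=0$, and $\n^d=0$ unless $\varphi$ is generically finite. In the generically finite Calabi--Yau case,
\begin{equation}\label{eq:res}
\res(z_1\cdots z_d)\,\Omega=\Tr_p\left(\frac{\bar z_1\cdots\bar z_d}{\bar x_1\cdots\bar x_d}\,\eta\right)
\qquad\text{for all }z_1,\dots,z_d\in\m.
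\end{equation}
\end{theorem}

\begin{proof}
For $z\in\m^k$, put $\theta=z\omega/(x_1\cdots x_d)$. Along each Rees divisor,
\begin{equation}\label{eq:order}
\ord_F\theta\ \ge\ a(F)-1+(k-d)e_F.
\end{equation}
The form $\Tr\theta=\tau(z)\,d\log x_1\wedge\dots\wedge d\log x_d$ has at most a simple pole along $H$, with residue $\res(z)\,\Omega$. Over a general point of $H$, the map of blow-ups is locally $(u,y)\mapsto(u^{e_F},y)$, where $u=0$ defines $F$. The trace of $du/u$ is $d\log u^{e_F}$, and the trace of a regular form is regular. So if $\theta$ has at most simple poles along the Rees divisors, then
\begin{equation}\label{eq:sum}
\res(z)\,\Omega=\sum_F\Tr_{F/H}(\Res_F\theta).
\end{equation}

By Lemma~\ref{lem:val}, the right side of \eqref{eq:order} is nonnegative for $k\ge d$, except when $k=d$, $q=0$ and $F=E$. In that case it equals $-1$. An ideal of $B$ on which $\res$ vanishes is zero. This proves that $\n^{d+1}=0$, and that $\n^d=0$ unless $q=0$ and $E$ is a Rees divisor.

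The functions $x_i/x_1$ restrict on $E$ to $\bar x_i/\bar x_1$. So $E$ is a Rees divisor exactly when $p$ is dominant, that is, when $\varphi$ is generically finite. For $q=0$ and $z=z_1\cdots z_d$, only $E$ then contributes to \eqref{eq:sum}, and its contribution is the right side of \eqref{eq:res}.
\end{proof}

\begin{cor}\label{cor:pg}
Let $(X,D)$ be Calabi--Yau. If the image of $\varphi$ has dimension less than $n$, or has a smooth model of geometric genus zero, then $\n^d=0$.
\end{cor}

\begin{proof}
We may assume that $\varphi$ is generically finite onto its image $\overline X$. The map $p$ factors through $\overline X$, and the rational function in \eqref{eq:res} is pulled back from $\overline X$. Since $X$ is klt and $K_X\sim0$, the form $\eta$ is holomorphic on any resolution of $X$. Its trace to a smooth model of $\overline X$ is holomorphic, hence zero.
\end{proof}

\begin{rmk}
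The vanishing $\n^d=0$ in the Fano case is an instance of the Brian\c con--Skoda theorem \cite{LT}, as used in \cite{HW}. What we need beyond this is the identification \eqref{eq:res} of the top product. For a Calabi--Yau threefold satisfying the hypothesis of Corollary~\ref{cor:pg}, for instance one with $h^0(w_0D)\le4$, Lemma~\ref{lem:short} applies and gives $e\le2c+2$.
\end{rmk}

\section{K3 surfaces}\label{sec:K3}

\subsection{Generalities}\label{sec:SD}
Let $(S,D)$ be a polarised K3 surface, with minimal resolution $\pi\colon\widetilde S\to S$. Let $M$ be the moving part of $|\lfloor\pi^*(w_0D)\rfloor|$, so that $R_{w_0}=H^0(\widetilde S,M)$. Suppose that $\varphi$ is generically finite. By Saint-Donat \cite{SD}, $|M|$ is free, $M^2=2g-2$, and there are two possibilities.
\begin{itemize}
\item The map $\varphi$ has degree two onto a rational surface.
\item The map $\varphi$ is birational onto a projectively normal K3 surface $\overline S\subset\PP^g$ with Du Val singularities. Then $g\ge3$, and a general hyperplane section $C$ of $\overline S$ is a smooth canonical curve of genus $g$.
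\end{itemize}
In the second case we write $b_C$ for the Betti polynomial of the canonical ring of $C$.

\begin{theorem}\label{thm:K3}
Let $(S,D)$ be a polarised K3 surface of codimension $c\ge2$.
\begin{enumerate}
\item[(i)] If $\varphi$ is not birational onto its image, then
\[
e=c+2,\qquad b_R=\Delta_c .
\]
The quadratic parts of a minimal set of equations are linearly independent.
\item[(ii)] If $\varphi$ is birational onto its image, then
\[
e=c+g,\qquad b_R=\Delta_c+(1+s)^{c-g+2}(b_C-\Delta_{g-2}).
\]
\end{enumerate}
The number of equations is $\binom{c+1}2-1$, except in case (ii) when $g\ge5$ and $C$ is neither trigonal nor a plane quintic. Then it is $\binom{c+1}2-(g-2)$.
\end{theorem}

\begin{proof}
Here $d=3$, so $\n^4=0$ by Theorem~\ref{thm:res}. In case (i), Corollary~\ref{cor:pg} and \ref{sec:SD} give $\n^3=0$, and Lemma~\ref{lem:short}(i) gives $e$ and $b_R$. Restricted to $x_1=x_2=x_3=0$, the quadratic parts of the equations span the kernel of $\Sym^2(\n/\n^2)\to\n^2$. This kernel has dimension $\binom{c+1}2-1=\delta_1(c)$, so they are independent.

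In case (ii), let $\overline R$ be the homogeneous coordinate ring of $\overline S$, so that $\overline R_1=R_{w_0}$. Its Artinian reduction
\[
\overline B=\overline R/(\bar x_1,\bar x_2,\bar x_3)
\]
is graded Gorenstein with Hilbert function $(1,g-2,g-2,1)$, and $b_{\overline B}=b_C$. Apply \eqref{eq:res} to $(S,D)$ and to $(\overline S,\Oh(1))$, using the same form $\eta$. The right sides agree. So the cubic form $\Phi$ of $B$ is the pullback of the cubic form of $\overline B$ under the surjection
\[
\n/\n^2\longrightarrow\overline B_1,\qquad z\mapsto\bar z.
\]
As $\overline B$ is graded Gorenstein, its cubic form has zero radical, and $\overline B$ is the quotient of $\Sym\overline B_1$ by the annihilator of this form. Hence $Q=\overline B$ and $h=g-2$. Now Lemma~\ref{lem:short}(ii) gives both formulas.

It remains to count the equations in case (ii). For $g=3,4$, the curve $C$ is a complete intersection and $b_C=\Delta_{g-2}$. For $g\ge5$, its ideal is generated by $\binom{g-2}2$ quadrics, unless $C$ is trigonal or a plane quintic, when exactly $g-3$ further cubics are needed (Petri's theorem; see \cite{Schreyer}). Since $\delta_1(g-2)=\binom{g-2}2+g-3$, the count follows by taking the coefficient of $s$.
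\end{proof}

\begin{rmk}
In case (i), Sally's theorem \cite{Sally} shows that the tangent cone $\gr_\m R$ is Gorenstein. So $R$ is a deformation of the coordinate ring of a possibly nonreduced del Pezzo surface of degree $c+2$ in $\PP^{c+2}$. The weights define a $\CC^*$-action on this surface.
\end{rmk}

\subsection{Examples}

\begin{example}
If $h^0(w_0D)\le5$, then $b_R=\Delta_c$ in both cases. The first values are as follows.
\[
\begin{array}{c|l}
c&\text{Betti numbers}\\ \hline
3&1,\ 5,\ 5,\ 1\\
4&1,\ 9,\ 16,\ 9,\ 1\\
5&1,\ 14,\ 35,\ 35,\ 14,\ 1\\
6&1,\ 20,\ 64,\ 90,\ 64,\ 20,\ 1
\end{array}
\]
\end{example}

\begin{example}
Let $c=4$ and $g=5$, with $C$ an intersection of three quadrics. Then
\[
b_R=\Delta_4+(1+s)\bigl((1+s)^3-\Delta_3\bigr)=1+7s+12s^2+7s^3+s^4 .
\]
This is the resolution of the initial case $X\subset\PP[1^7,2]$ of \cite{BKR}.
\end{example}

\begin{example}
Case (ii) can occur with $w_0>1$. Let $S\subset\PP^3$ be the quartic $\det A=0$, where $A$ is a general symmetric $4\times4$ matrix of linear forms. The cokernel of $A\colon\Oh(-2)^4\to\Oh(-1)^4$ is a sheaf $\Oh_S(D)$, with $2D$ the hyperplane class. Then $S\subset\PP[2^4,3^4]$, with $w_0=2$, $g=3$ and $c=5$. The theorem gives $e=8$ and $14$ equations. In the variables $y_i$ of weight $3$, they are $Ay=0$ and $y_iy_j=(\operatorname{adj}A)_{ij}$.
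\end{example}

\section{Fano threefolds}\label{sec:Fano}

\subsection{Generalities}
Let $(X,D)$ be a Fano threefold. Then $d=4$ and $\n^4=0$, so Lemma~\ref{lem:short} applies. In particular $e\le2c+2$, which is a case of \cite[Theorem~5.1]{HW}. We first find the Betti numbers when $X$ has a K3 section. We then determine, without that assumption, when $e=2c+2$.

\begin{theorem}\label{thm:elephant}
Let $(X,D)$ be a Fano threefold with terminal singularities and $c\ge2$. Suppose that $f\in R_q$ defines a surface $S\in|-K_X|$ with Du Val singularities.
\begin{enumerate}
\item[(i)] If $f\notin\m^2$, as is automatic for $D=-K_X$, then $R$ has the codimension and Betti numbers of $R(S,D|_S)$, given by Theorem~\ref{thm:K3}.
\item[(ii)] If $f\in\m^2$, then $e=c+2$ and $b_R=\Delta_c$.
\end{enumerate}
In particular, $b_R=\Delta_c$ if $D=-K_X$ and $2\le h^0(-K_X)\le6$.
\end{theorem}

\begin{proof}
Since $X$ has isolated singularities, $D|_S$ is a Weil divisor class. By adjunction and vanishing, $(S,D|_S)$ is a polarised K3 surface. The sheaves $\Oh_X(kD)$ are Cohen--Macaulay \cite[5.25]{KM}. So the cokernel of $f\colon\Oh_X((k-q)D)\to\Oh_X(kD)$ is reflexive on $S$, and equals $\Oh_S(kD|_S)$. As $H^1(X,(k-q)D)=0$, we get $R/(f)=R(S,D|_S)$. This proves (i). The last assertion follows because then $1\le h^0(D|_S)\le5$.

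For (ii), the pair $(X,S)$ is plt by inversion of adjunction \cite[5.50]{KM}. So $a_X(\Gamma)\ge\ord_\Gamma S$ for all $\Gamma$. By Lemma~\ref{lem:val}, and directly for $F=E$, every Rees divisor satisfies
\[
a(F)\ge\ord_Ff\ge2e_F .
\]
Thus the right side of \eqref{eq:order} is nonnegative for $k=3$. By \eqref{eq:sum} we have $\Phi=0$, and Lemma~\ref{lem:short}(i) applies.
\end{proof}

\begin{theorem}\label{thm:Fano}
Let $(X,D)$ be a Fano threefold with canonical singularities. Then $e=2c+2$ if and only if $q=1$ and $R$ is generated in degree one.
\end{theorem}

\begin{proof}
If $q=1$ and $R$ is generated in degree one, then $B$ is graded Gorenstein of socle degree $3$, and $e=2c+2$. Conversely, suppose that $e=2c+2$. By Lemma~\ref{lem:short}, $B$ has Hilbert function $(1,c,c,1)$.

\medskip\noindent\textbf{The Rees divisors.}
Lift a homogeneous basis of $\gr_\n B$ to elements $z_j\in\m^{k_j}$. They form a basis of $\Oh$ over $\Oh_0$, and $\sum k_j=3c+3=3e/2$.

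Let $\cV$ be the valuation ring of $H$, and $\widetilde\cV$ its integral closure in the fraction field of $\Oh$. Thus $\widetilde\cV$ consists of the functions regular along all Rees divisors. Extend $\tau$ to the fraction fields, and put $\langle y,z\rangle=x_1^3\,\tau(yz)$. The form $dx_1\wedge\dots\wedge dx_4$ vanishes to order $3$ along $H$. So $\langle y,z\rangle\in\cV$ exactly when $\Tr(yz\omega)$ is regular along $H$. By duality for finite maps, the dual lattice of $\widetilde\cV$ is
\[
\widetilde\cV^\vee=\{y:\ \ord_Fy\ge1-a(F)\text{ for all Rees divisors }F\}.
\]
Let $\Lambda$ be the $\cV$-span of the elements $z_j/x_1^{k_j}$. Since all $a(F)\ge1$,
\[
\Lambda\subset\widetilde\cV\subset\widetilde\cV^\vee\subset\Lambda^\vee .
\]
The Gram determinant of $\Lambda$ is $x_1^{3e-2\sum k_j}\det\tau(z_iz_j)$, which is a unit. So the four lattices are equal. In particular $a(F)=1$ for every Rees divisor.

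As $X$ is canonical and $q>0$, Lemma~\ref{lem:val} gives $a(F)>1$ for $F\ne E$. Therefore $E$ is the only Rees divisor, and $q=1$.

\medskip\noindent\textbf{A Veronese subring.}
Write $w=w_0=e_E$. Let $z\in R_{kw}$, and expand $z=\sum a_jz_j$ with $a_j\in\Oh_0$. Since $z/x_1^k\in\widetilde\cV=\Lambda$, each $a_j$ has order at least $k-k_j$ at the origin. Hence $z\in\m^k$, and by degrees $z\in(R_w)^k$. So $R(X,wD)$ is generated in degree one. In other words, $wD$ is a very ample Cartier divisor giving a projectively normal embedding. It remains to show that $w=1$.

\medskip\noindent\textbf{Exclusion of $w\ge2$.}
Suppose that $w\geq2$, and let $S\in|wD|$ be general. A canonical threefold is Gorenstein outside a finite set. So $S$ has Du Val singularities, $L=D|_S$ is an ample Cartier divisor, and $K_S=(w-1)L$. By Serre duality and vanishing,
\[
\chi(\Oh_S)=1+h^0(X,(w-1)D)=1 .
\]
Put $m=wL^2/2$. Riemann--Roch and vanishing on $S$ give
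\[
h^0(wL)=m+1,\qquad h^0(2wL)=1+2(w+1)m .
\]
The map $\Sym^2H^0(wL)\to H^0(2wL)$ is onto, since $X$ is projectively normal and $H^1(X,wD)=0$. Hence $\binom{m+2}2\ge1+2(w+1)m$. This means $m\ge4w+1$, so $L^2\ge9$. On the other hand, the Bogomolov--Miyaoka--Yau inequality for the minimal resolution of $S$ says that $(w-1)^2L^2\le9$. Thus $w=2$ and $(-K_X)^3=9/2$.

Let $Y\to X$ be a crepant terminal model. Since $2K_Y$ is Cartier, the basket of $Y$ consists of some number $N$ of points $\frac12(1,1,1)$. Reid's formulas \cite[Section~10]{YPG} read
\[
0=h^0(-K_Y)=\tfrac12(-K_Y)^3+3-\tfrac14N,\qquad -K_Y\cdot c_2(Y)=24-\tfrac32N .
\]
They give $N=21$ and $-K_Y\cdot c_2(Y)<0$. But $-K_Y\cdot c_2(Y)\ge0$ for every terminal threefold with $-K_Y$ nef and big \cite{KMMT}. This contradiction proves that $w=1$.
\end{proof}

\begin{cor}
Let $(X,D)$ be a Fano threefold with canonical singularities. Suppose that $q>1$ or that $R$ is not generated in degree one; this holds whenever $X$ is not Gorenstein. If $c=3$, then $X$ is defined by the Pfaffians of a $5\times5$ skew matrix. If $c=4$, then its Betti numbers are $1,9,16,9,1$ or $1,7,12,7,1$.
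\end{cor}

\begin{proof}
By Theorem~\ref{thm:Fano}, $h<c$. If $h=1$ or $2$, then $Q$ is a complete intersection and $b_Q=\Delta_h$. So $b_R=\Delta_c$ whenever $h\le2$. If $h=3$, the ideal of $Q$ contains quadrics, so it has three or five generators by the Buchsbaum--Eisenbud theorem \cite{BE}. Then $b_Q=(1+s)^3$ or $\Delta_3$, and \eqref{eq:short} gives the two possibilities. The Pfaffian form for $c=3$ also follows from \cite{BE}.
\end{proof}

\section{Weighted flag varieties}\label{sec:flag}

\subsection{Generalities}
Let $\Si=G/P\subset\PP V_\lambda$ be a flag variety, for any reductive group $G$ and highest weight $\lambda$. Let $T$ be its homogeneous coordinate ring, with any number of free variables adjoined. A weighted flag variety $w\Si$, or a weighted cone over it, is obtained by regrading $T$ \cite{CR,QS}. We say that $(X,D)$ is a \emph{complete intersection in a cone over $w\Si$} if
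\[
R(X,D)\cong T/(f_1,\dots,f_r)
\]
for a regular sequence that is homogeneous in such a grading. This includes the well-formed quasi-smooth quasi-linear sections of \cite{CR,QS}. We place no condition on the degrees of the $f_i$ or the weights of the free variables.

From now on, $T$ carries its \emph{standard} grading, with maximal ideal $\M$ and completion $\widehat T$. Put $N=\dim T$. Since $R$ is Gorenstein, so is $T$. Hence $\Oh(-K_\Si)=\Oh_\Si(\iota)$ for some integer $\iota$. The \emph{coindex} of $\Si$ is
\[
\gamma=\dim\Si+1-\iota ,
\]
and the canonical module of $T$ is $T(\gamma-N)$. The following lemma rests on a test for systems of parameters in the spirit of \cite{DR}.

\begin{lemma}\label{lem:sop}
Let $y_1,\dots,y_N$ be a system of parameters of $\widehat T$, with linear parts $\ell_1,\dots,\ell_N\in T_1$. Then $\widehat T/(y)$ has socle degree at least $\gamma$. If equality holds, then $\ell_1,\dots,\ell_N$ is a regular sequence.
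\end{lemma}

\begin{proof}
Let $\mathcal F$ be the graded minimal free resolution of $\CC$ over $T$. The space $\Ext^N_T(\CC,T)$ is spanned by the class of a cocycle $\psi\colon\mathcal F_N\to T$ of degree $\gamma-N$.

For any sequence $u=(u_1,\dots,u_N)$ in $\M\widehat T$, let $K(u)$ be its Koszul complex, on generators $\epsilon_i$. Lift $\widehat T/(u)\to\CC$ to a map $\alpha\colon K(u)\to\mathcal F\otimes\widehat T$. Let $\kappa(u)\in\widehat T/(u)$ be the class of $\psi\alpha(\epsilon_1\wedge\dots\wedge\epsilon_N)$. It is the image of $[\psi]$ under
\[
\Ext^N(\CC,\widehat T)\to\Ext^N(\widehat T/(u),\widehat T)\to H^N\Hom(K(u),\widehat T)=\widehat T/(u).
\]
By local duality, the first map is dual to $H^0_\M(\widehat T/(u))\to\CC$. If $u$ is a system of parameters, then the first map is injective and the second is bijective, so $\kappa(u)\ne0$. Otherwise $H^0_\M(\widehat T/(u))$ is a proper ideal, and $\kappa(u)=0$.

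Take $u=y$. Since $\mathcal F$ is a graded resolution, we can choose $\alpha$ inductively so that it sends each product of $i$ of the $\epsilon_j$ to a sum of terms of degree at least $i$. The terms of degree exactly $i$ then define a lift $K(\ell)\to\mathcal F$. So $\kappa(y)$ is represented by an element $k\in\M^\gamma\widehat T$ whose component $k_\gamma$ of degree $\gamma$ represents $\kappa(\ell)$. As $\kappa(y)\ne0$, the socle degree is at least $\gamma$.

If $\ell$ is not a regular sequence, then it is not a system of parameters, and $k_\gamma=\sum b_i\ell_i$ with $b_i\in T_{\gamma-1}$. Then $k-\sum b_iy_i$ lies in $\M^{\gamma+1}\widehat T$ and still represents $\kappa(y)$. So the socle degree exceeds $\gamma$.
\end{proof}

\begin{theorem}\label{thm:flag}
Let $(X,D)$ be a complete intersection of dimension $n$ in a cone over $w\Si$. Then $\gamma\le n+1$ if $X$ is Calabi--Yau, and $\gamma\le n$ if $X$ is Fano. Suppose further that either
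\begin{enumerate}
\item[(a)] $X$ is Calabi--Yau and $\gamma=n+1$, or
\item[(b)] $X$ is a Fano threefold with canonical singularities and $\gamma=3$.
\end{enumerate}
Then $R(X,D)$ is generated in degree one, and $X$ is a linear section of an ordinary projective cone over $\Si$, with $D$ the hyperplane class.
\end{theorem}

\begin{proof}
Let $y$ consist of $f_1,\dots,f_r$, followed by lifts of $x_1,\dots,x_d$. Then $B=\widehat T/(y)$. The bounds on $\gamma$ follow from Lemma~\ref{lem:sop} and Theorem~\ref{thm:res}.

In cases (a) and (b), the socle degree of $B$ equals $\gamma$. So the linear parts $\ell_i$ form a regular sequence. It follows that
\[
\gr_\m R=T/(\ell_1,\dots,\ell_r),\qquad\gr_\n B=T/(\ell_1,\dots,\ell_N).
\]
In particular, $\gr_\n B$ is Gorenstein of socle degree $\gamma$. It suffices to prove that $R$ is generated in degree one, for then $R\cong\gr_\m R$.

In case (b), the Hilbert function of $B$ is $(1,c,c,1)$, and Theorem~\ref{thm:Fano} applies.

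In case (a), the multilinear form $\res(z_1\cdots z_d)$ on $\n/\n^2$ is nonzero and has zero radical. By Theorem~\ref{thm:res}, $\varphi$ is generically finite, so the $\bar x_i$ are linearly independent. By \eqref{eq:res}, the kernel of
\[
\n/\n^2\to R_{w_0}/\langle\bar x_1,\dots,\bar x_d\rangle
\]
lies in the radical, so it is zero. Hence $\dim\m/\m^2=c+d\le\dim R_{w_0}$, and $R$ is generated by $R_{w_0}$. Since $R_k\neq0$ for all large $k$, this forces $w_0=1$.
\end{proof}

\begin{cor}\label{cor:flag}
Suppose that $\Si$ is not a linear space, a quadric, or one of the del Pezzo varieties
\[
\Gr(2,5),\quad\PP^2\times\PP^2,\quad\mathrm{SL}(3)/B,\quad(\PP^1)^3,\quad v_2(\PP^3),\quad v_3(\PP^2),\quad v_2(\PP^1\times\PP^1).
\]
Let $X$ be a K3 surface, or a Fano threefold with canonical singularities, that is a complete intersection in a cone over $w\Si$. Then $\gamma=3$, and $X$ is a linear section of an ordinary cone over $\Si$. If $X$ is a terminal Fano threefold, it is a Gorenstein linear section of $\Si$ itself.
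\end{cor}

\begin{proof}
The excluded varieties are the homogeneous members of the classification of polarised Fano manifolds of coindex at most $2$ \cite{Fujita}. So $\gamma\ge3$, and Theorem~\ref{thm:flag} gives the first assertion.

A Gorenstein terminal threefold has only hypersurface singularities. A point of $X$ in the vertex of the cone would have embedding dimension $c+3\ge5$, since $c$ is the codimension of $\Si$. So a terminal $X$ misses the vertex, and projects isomorphically to a linear section of $\Si$.
\end{proof}

\subsection{Examples}

\begin{example}
The varieties $\OGr(5,10)$, $\Gr(2,6)$, $\LGr(3,6)$ and the $G_2$ variety in $\PP^{13}$ have dimensions $10,8,6,5$ and indices $8,6,4,3$. All have coindex $3$. So the only terminal Fano threefolds obtained from their weighted versions are the ordinary linear sections, of genus $7,8,9,10$, as in \cite{Mukai}. This proves that the Fano searches in these formats in \cite{QS,Q1,Q2,BKZ} missed no terminal examples.

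The hypothesis of canonical singularities cannot be weakened to klt. Qureshi \cite{Q2} constructs a Fano threefold $X\subset\PP[1,2^4,3^4,4^2,5]$ in the weighted $G_2$ variety. It has a point of type $\frac15(3,4,4)=\frac15(2,1,1)$, which is not canonical.
\end{example}

\begin{example}
Let $P$ be a maximal parabolic subgroup, and take the minimal embedding of $G/P$. From the standard values of dimension and index, the varieties with $2\le\gamma\le4$ are as follows.
\[
\begin{array}{c|l}
\gamma&\Si\\ \hline
2&\Gr(2,5)\\
3&\OGr(5,10),\ \Gr(2,6),\ \IGr(2,6),\ \LGr(3,6),\ \text{the $G_2$ variety in }\PP^{13}\\
4&\Gr(2,7),\ \Gr(3,6),\ \OGr(2,7)
\end{array}
\]
By Theorem~\ref{thm:flag}, the last row yields only unweighted Calabi--Yau threefolds, and varieties of larger coindex yield none. The families of \cite{QS} in codimensions $6$ and $8$ show that nontrivial weights do occur for $\gamma=3$.
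\end{example}

\end{document}
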